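\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ir}{\int_{\R^n}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oB}{\overline{B}}

\begin{document}
\title{Quantized equilibration versus escape to infinity\\ in a degenerate parabolic equation of replicator type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This work deals with the Cauchy problem in $\R^n$ for
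\[
 u_t=u\Delta u+u^2+u\ir\big(|\nabla u|^2-u^2\big),
\]
the replicator equation obtained on keeping the first two terms in the expansion of a steep Gaussian payoff kernel, and with the equivalent blow-up problem for $v_s=v\Delta v+v^2$.

Firstly, in any dimension and without symmetry or smallness assumptions, it is shown that if the initial probability density decays no faster than $\exp(-Ce^{C|x|^\beta})$ with $\beta=\frac{n+2}{n+1}$, then $u$ converges uniformly to a single Nash equilibrium. This equilibrium consists of finitely many disjointly supported, equally weighted optimizers of Nash's inequality, so that the limiting mean payoff is quantized. Correspondingly, $v$ is asymptotically self-similar, and its blow-up set is a finite union of balls of an explicit radius.

Secondly, a doubly exponential restriction of this type cannot be dropped. For $n\ge2$ and each $\beta>2$ there are smooth, exponentially small data obeying the corresponding lower bound for which the entire population travels to infinity, and for which $v$ blows up at no point of $\R^n$.\\[5pt]
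{\bf Key words:} degenerate diffusion; replicator dynamics; regional blow-up; Nash's inequality\\
{\bf Math Subject Classification (2020):} 35B40 (primary), 35B44, 35K65, 91A22 (secondary)
\end{abstract}

\section{Introduction}
Given $n\ge1$ and a function $u_0$ such that
\begin{equation}\label{init}
 u_0\in C^0(\R^n)\cap L^\infty(\R^n)\ \mbox{ is positive with }\ \ir u_0=1,
\end{equation}
we study the large time behavior in the problem
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=u\Delta u+u^2+u\ir\big(|\nabla u|^2-u^2\big),\qquad & x\in\R^n,\ t>0,\\[1mm]
 u(x,0)=u_0(x), & x\in\R^n.
 \end{array}\right.
\end{equation}
In terms of
\[
 A:=\Delta+1,\qquad \B(f,g):=\ir(fg-\nabla f\cdot\nabla g),\qquad E(f):=\B(f,f),
\]
the equation reads $u_t=u(Au-E(u))$. These are the replicator dynamics of a game with strategy space $\R^n$ (\cite{TJ}, \cite{OR}): $u$ is the density of strategies in a population, $Au(x)$ is the payoff to the strategy $x$, and $E(u)$ is the mean payoff. A Gaussian payoff kernel of small variance $\sigma^2$ formally yields the payoff $u+\frac{\sigma^2}2\Delta u+O(\sigma^4)$, and after a change of scales the first two terms become $Au$. If only the Laplacian is retained, one obtains the equation
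\begin{equation}\label{lw}
 u_t=u\Delta u+u\ir|\nabla u|^2
\end{equation}
from \cite{KPY}, which has been analyzed in \cite{KLW}, \cite{La} and \cite{LW}.

The basic question about any replicator system is whether the population settles at a Nash equilibrium. For finitely many strategies and a symmetric payoff matrix, all orbits converge by a theorem of Losert and Akin \cite{LA}. For a continuum of strategies, global convergence results typically rely on a definite payoff form (see e.g.~\cite{JR}). An instance is Lankeit's convergence theorem for (\ref{lw}) in bounded domains \cite{La}. In $\R^n$, however, the game behind (\ref{lw}) has no equilibrium to offer: Lankeit and Winkler \cite{LW} showed that $\ir|\nabla u|^2$ tends to zero, and that this decay becomes slower when $u_0$ decays faster. In (\ref{0}) the payoff form is indefinite, and equilibria abound. We shall see that they do govern the dynamics, and that fast initial decay is the only obstruction to this.

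The problem is also one about blow-up. Up to normalization of mass and a change of time, (\ref{0}) coincides with
\begin{equation}\label{0v}
 v_s=v\Delta v+v^2\quad\mbox{in }\R^n\times(0,T),\qquad v(\cdot,0)=u_0,
\end{equation}
the case $p=1$ of $v_s=v^p(\Delta v+v)$. For $p<1$ the latter is a porous medium equation with source. There, Cort\'azar, del Pino and Elgueta \cite{CPE1}, \cite{CPE2} proved that compactly supported solutions blow up on a finite union of balls and converge to a self-similar profile. For the Dirichlet problem with $0<p<2$, Winkler \cite{W03} determined the blow-up rate and showed that the blow-up set has positive measure. He obtained convergence to a profile when $n=1$, and found that for $p>1$ the width of this profile depends on the data. For the borderline exponent $p=1$ and nonradial solutions with $n\ge2$, neither the shape of the blow-up set nor convergence seems to have been known.

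Two difficulties are specific to $p\ge 1$. Any positive unit-mass solution of $Af={\rm const}$ with zero boundary values, in any domain, is a steady state of (\ref{0}), so that the Lyapunov functional $E$ alone cannot identify limits. Moreover, since supports do not spread, the natural data are positive throughout $\R^n$, and there is no evident reason for the solution to remain localized.

\medskip\noindent
{\bf Solutions and equilibria.}\quad We work in the following framework.

\begin{defi}
A \emph{unit-mass solution} of (\ref{0}) is a bounded positive function $u\in C^0(\R^n\times[0,\infty))\cap C^{2,1}(\R^n\times(0,\infty))$ with $\ir u(\cdot,t)=1$ and $u(\cdot,t)\in H^1(\R^n)$ for all $t>0$, such that $\lambda(t):=E(u(\cdot,t))$ belongs to $C^0((0,\infty))\cap L^1((0,1))$ and (\ref{0}) holds pointwise.
\end{defi}

\begin{prop}\label{exist}
Assume (\ref{init}). Then (\ref{0}) has exactly one unit-mass solution, and $\lambda$ is nondecreasing with a finite limit $\mu>0$. The solution $v$ of (\ref{0v}) blows up at a finite time $T$, and with $m(s):=\ir v(\cdot,s)$ we have
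\begin{equation}\label{trafo}
 u(\cdot,t)=\frac{v(\cdot,s)}{m(s)}\quad\mbox{for } t=\int_0^s m,
 \qquad\mbox{and}\qquad (T-s)m(s)\to\frac1\mu\quad\mbox{as }s\nearrow T.
\end{equation}
\end{prop}

Let $\phi(|x|)$ be the radial solution of $A\phi=0$ with $\phi(0)=1$, a multiple of $|x|^{1-n/2}J_{n/2-1}(|x|)$. Its first positive critical point is
\[
 R:=\mbox{the first positive zero of the Bessel function }J_{n/2},
\]
and $\phi(R)<0$. We set
\[
 \Phi(x):=\Big(1-\frac{\phi(|x|)}{\phi(R)}\Big)\one_{B_R}(x),\qquad \mu_1:=\frac1{|B_R|},\qquad W:=\mu_1\Phi .
\]
For $n=1$, for instance, $\Phi=1+\cos x$ on $(-\pi,\pi)$. The function $W\in C^{1,1}(\R^n)$ is comparable to $(R-|x|)_+^2$ and satisfies $\ir W=1$ and $AW=\mu_1\one_{B_R}$. Carlen and Loss \cite{CL} (see also \cite{BDS}) proved that the optimizers in Nash's inequality $\|f\|_2^{2+4/n}\le C\|\nabla f\|_2^2\|f\|_1^{4/n}$ are exactly the multiples, translates and dilates of $W$. After optimizing over dilations, this means that
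\begin{equation}\label{nash}
 E(f)\le\mu_1\|f\|_1^2\qquad\mbox{for all } f\in H^1(\R^n)\cap L^1(\R^n),
\end{equation}
with equality only for multiples of translates of $W$. For $k\in\N$ and $\ba=(a_1,\dots,a_k)\in(\R^n)^k$ we put
\[
 P_\ba:=\frac1k\sum_{i=1}^kW(\cdot-a_i),\qquad S_\ba:=\bigcup_{i=1}^kB_R(a_i),
\]
and we call $\ba$ \emph{admissible} if $|a_i-a_j|\ge2R$ for $i\ne j$. In that case $AP_\ba\le E(P_\ba)=\frac{\mu_1}k$ in $\R^n$. Thus no strategy earns more than the mean payoff, and $P_\ba$ is a Nash equilibrium.

\medskip\noindent
{\bf Convergence.}\quad Our first main result reads as follows.

\begin{theo}\label{conv}
Let $n\ge1$, and assume (\ref{init}) as well as
\begin{equation}\label{lower}
 u_0(x)\ge\exp\Big(-Ce^{C|x|^{\frac{n+2}{n+1}}}\Big)\qquad\mbox{for all }x\in\R^n
\end{equation}
with some $C>0$. Then there exist $k\in\N$ and an admissible $\ba\in(\R^n)^k$ such that
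\[
 \mu=\frac{1}{k|B_R|}\qquad\mbox{and}\qquad u(\cdot,t)\to P_\ba\quad\mbox{uniformly in $\R^n$ as }t\to\infty.
\]
Moreover, with some $\gamma=\gamma(n)>0$ and $C'>0$,
\begin{equation}\label{rates}
 \|u(\cdot,t)-P_\ba\|_{L^1\cap H^1}\le C't^{-\gamma}\qquad\mbox{and}\qquad 0\le\mu-\lambda(t)\le C'\,\frac{\ln t}t\qquad\mbox{for all }t\ge2.
\end{equation}
\end{theo}

In particular, once $\lambda$ exceeds $\frac{\mu_1}2$, the population must approach a global maximizer of the mean payoff. For (\ref{0v}), where the normalization of mass can be removed by scaling, we obtain a full description of the singularity.

\begin{cor}\label{blowup}
In the situation of Theorem \ref{conv},
\[
 (T-s)v(\cdot,s)\to\sum_{i=1}^k\Phi(\cdot-a_i)\qquad\mbox{uniformly in $\R^n$ as }s\nearrow T,
\]
and $v$ is bounded in $\{{\rm dist}(\cdot,S_\ba)\ge r\}\times(0,T)$ for each $r>0$. Thus the blow-up set of $v$ is $\bigcup_{i=1}^k\oB_R(a_i)$.
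\end{cor}

For data of arbitrary decay there is just one alternative to this behavior.

\begin{theo}\label{dicho}
Assume only (\ref{init}). Then the conclusions of Theorem \ref{conv} and Corollary \ref{blowup} hold if and only if $v$ is bounded in $(\R^n\setminus B_\rho)\times(0,T)$ for some $\rho>0$. This is the case whenever $u(\cdot,t)$ converges in $L^1(\R^n)$ at all, and also whenever $n\ge2$ and $u_0$ is radially symmetric.
\end{theo}

\medskip\noindent
{\bf Escape caused by fast decay.}\quad One would expect rapid decay of $u_0$ to favor localization, and hence (\ref{lower}) to be merely technical. Our second main result shows the opposite.

\begin{theo}\label{escape}
Let $n\ge2$ and $\beta>2$. Then there exists $u_0\in C^\infty(\R^n)$ satisfying (\ref{init}) and
\[
 c\exp\big(-e^{|x|^\beta}\big)\le u_0(x)\le Ce^{-|x|}\qquad\mbox{for all }x\in\R^n
\]
with some $c,C>0$, such that $\frac{\mu_1}2<\mu<\mu_1$ and $u(\cdot,t)\to0$ locally uniformly as $t\to\infty$, whereas
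\[
 \int_{B_R(x(t))}u(\cdot,t)\ge\frac34\quad\mbox{for all } t>0,\qquad\mbox{with suitable points $x(t)$ fulfilling }|x(t)|\to\infty.
\]
The corresponding solution $v$ of (\ref{0v}) is bounded in $B_\rho\times(0,T)$ for every $\rho>0$, and thus blows up only at spatial infinity.
\end{theo}

The instances of blow-up at spatial infinity that we are aware of in related equations rely on nondecaying data or on unbounded coefficients (\cite{GU}, \cite{FIS}). Here it is generated by the smallness of the data. For $n\ge2$ our results place the critical exponent of doubly exponential decay in $[\frac{n+2}{n+1},2]$. We do not determine its exact value. We also leave open whether (\ref{lower}) is needed when $n=1$, and which $k\ge2$ are attained.

\medskip\noindent
{\bf Plan of the paper.}\quad
Section \ref{sec2} links (\ref{0}) to (\ref{0v}) through the change of variables from \cite{LW}. The central object thereafter is the time average $w$ of $u$, which solves an elliptic equation whose right-hand side remembers $u_0$. That time averages of replicator orbits are approximate equilibria, and that relative entropy detects this, is familiar from \cite{HSV} and \cite{JR}. In Section \ref{sec3}, an entropy identity involving three times shows that invading new territory requires an increase of $\lambda$, which limits the speed of propagation for all data. Under (\ref{lower}) the population therefore cannot outrun the fading of this memory, and in Section \ref{sec4} we find that $w$ approaches the set of equilibria. Section \ref{sec5} rules out a drift along this set by a differential inequality which remains valid when balls touch. In Section \ref{sec6}, the region where $u_0$ is extremely small acts as the wall of a slowly widening channel. The population slides along it and leaves each part of the wall behind before that part has been forgotten.

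\section{The local problem $v_s=v\Delta v+v^2$. Proof of Proposition \ref{exist}}\label{sec2}
We write $\int$ for $\ir$, $\|\cdot\|_q$ for the norm in $L^q(\R^n)$, $u(t)$ for $u(\cdot,t)$, and $\langle x\rangle:=(1+|x|^2)^{1/2}$. The letters $c$ and $C$ denote positive constants which may change from line to line. We fix a radially nonincreasing $\zeta\in C_0^\infty(B_2)$ with $\zeta=1$ in $B_{3/2}$, and let $\zeta_\rho:=\zeta(\cdot/\rho)$. The hypothesis (\ref{init}) is always assumed.

A few standard facts will be used repeatedly. If $r\in(0,1]$, $\eps\ge0$, and $f\in C^2(\oB_r(x))$ is nonnegative with $Af\ge-\eps$, then by \cite[Theorem 9.20]{GT},
\begin{equation}\label{mv}
 f(x)\le C(n)\Big(r^{-n}\int_{B_r(x)}f+\eps r^2\Big).
\end{equation}
Nash's inequality shows that any set of probability densities on which $E$ is bounded from below is bounded in $H^1$, and that
\begin{equation}\label{fk}
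 \|z\|_2^2\le C(n)\,|\{z\ne0\}|^{2/n}\,\|\nabla z\|_2^2\qquad\mbox{for all }z\in H^1(\R^n).
\end{equation}
Finally, if $(h_j)$ is bounded in $H^1\cap L^1$ and $\sup_y\int_{B_1(y)}h_j^2\to0$, then $\|h_j\|_2\to0$. This follows from \cite[Lemma I.1]{Li} by interpolation, and will be referred to as Lions' lemma.

We begin with solvability (cf.~also \cite{W02}) and a one-sided estimate of the type found in \cite{BC}.

\begin{lem}\label{lem_v}
There exist $T\in(0,\infty)$ and a positive classical solution $v$ of (\ref{0v}) which is bounded in $\R^n\times(0,T')$ for all $T'<T$, is unique in this class, and satisfies $\|v(s)\|_\infty\to\infty$ as $s\nearrow T$. Moreover,
\begin{equation}\label{ab}
 Av\ge-\frac1s\qquad\mbox{and}\qquad v(x,s)\ge\min_{\oB_R(x)}u_0\qquad\mbox{in }\R^n\times(0,T).
\end{equation}
\end{lem}
\begin{proof}
Let $v_1$ and $v_2$ be bounded positive classical solutions with $v_1\le v_2$ initially. By Kato's inequality, $q:=(\ln v_1-\ln v_2)_+$ satisfies $q_s\le A(v_1-v_2)_+$ in the sense of distributions. Testing by $\zeta_\rho e^{-\langle x\rangle}$ and letting $\rho\to\infty$ yields
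\[
 \int e^{-\langle x\rangle}q(s)\le C\int_0^s\!\!\int e^{-\langle x\rangle}(v_1-v_2)_+<\infty .
\]
Since $(v_1-v_2)_+\le Cq$, Gronwall's lemma gives $v_1\le v_2$, and in particular uniqueness.

For the data $u_0+\eps$, standard theory (\cite{LSU}) provides solutions $v_\eps$ with $\eps\le v_\eps\le((\|u_0\|_\infty+\eps)^{-1}-s)^{-1}$ as long as the right-hand side is finite. Let $R_0<R$ be the first zero of $\phi$, and $b:=\min_{\oB_R(x_0)}u_0$. Then $z:=v_\eps-b\phi(|\cdot-x_0|)$ solves $z_s=v_\eps Az$, whence $z\ge0$ in $B_{R_0}(x_0)$ by the maximum principle. The equations for $v_\eps$ are thus locally uniformly parabolic, and $v_\eps$ decreases to a classical solution obeying the second inequality in (\ref{ab}). This solution can be continued as long as it remains bounded, and its maximal existence time $T$ satisfies $\|v(s)\|_\infty\ge\frac1{T-s}$.

By Jensen's inequality, $y:=\int W\ln v$ fulfills $y'=\mu_1\int_{B_R}v\ge c\int Wv\ge ce^y$, so that $T<\infty$. Finally, comparison shows that $\theta v(x,\theta s)\ge v(x,s)$ for $\theta>1$, and differentiation at $\theta=1$ gives $v+sv_s\ge0$.
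\end{proof}

The evolution of mass and payoff follows by cut-off arguments similar to those in \cite[Section 2]{LW}.

\begin{lem}\label{lem_mass}
For $0<s_1<s<T$ we have $v(s)\in L^1\cap H^1$, $\nabla v\in L^2(\R^n\times(0,s))$ and
\[
 m(s)=1+\int_0^sE(v),\qquad E(v(s))-E(v(s_1))=2\int_{s_1}^{s}\!\int v(Av)^2 .
\]
Moreover, $E(v(s))=\int vAv$ for a.e.~$s$. If $u_0\in C^\infty\cap H^1$, then $s_1=0$ is allowed.
\end{lem}
\begin{proof}
For $\chi\in C_0^\infty(\R^n)$ we have
\[
 \int\chi v(s)+\int_0^s\!\!\int\chi|\nabla v|^2=\int\chi u_0+\int_0^s\!\!\int\Big(\chi+\frac12\Delta\chi\Big)v^2 .
\]
As $v$ is bounded, this extends to $\chi=e^{-\eps\langle x\rangle}$, $\eps\in(0,1)$, for which $|\Delta\chi|\le C\eps\chi$. Gronwall's lemma bounds the left-hand side independently of $\eps$, and $\eps\searrow0$ yields the first identity. Next,
\[
 \frac d{ds}\int\zeta_\rho^2(v^2-|\nabla v|^2)=2\int\zeta_\rho^2v(Av)^2+4\int\zeta_\rho\, v\,Av\,\nabla\zeta_\rho\cdot\nabla v.
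\]
We integrate this from any $s_1$ with $v(s_1)\in H^1$, hence from almost any $s_1$. Young's inequality shows that $\nabla v(s)\in L^2$ for all $s>s_1$ and that $v(Av)^2\in L^1(\R^n\times(s_1,s))$. The last term therefore vanishes as $\rho\to\infty$. Likewise, $\int\zeta_\rho vAv\to E(v)$. If $u_0$ is smooth, then so is $v$ up to $s=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
By Lemma \ref{lem_mass}, $\tilde\lambda:=E(v)/m^2$ satisfies
\[
 \Big(\frac1m\Big)'=-\tilde\lambda\qquad\mbox{and}\qquad\tilde\lambda'=\frac2{m^2}\int v\Big(Av-\frac{E(v)}m\Big)^2\ge0,
\]
and (\ref{nash}) says that $\tilde\lambda\le\mu_1$. From (\ref{mv}) and (\ref{ab}) we obtain $\|v(s)\|_\infty\le C(m(s)+\frac1s)$, whence $m(s)\to\infty$ as $s\nearrow T$. Therefore $\frac1{m(s)}=\int_s^T\tilde\lambda$, so that $\mu:=\lim_{s\nearrow T}\tilde\lambda(s)$ is positive and $(T-s)m(s)\to\frac1\mu$. In particular $\int_0^Tm=\infty$, and the chain rule shows that (\ref{trafo}) defines a unit-mass solution with $\lambda(t)=\tilde\lambda(s)$.

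Conversely, given any unit-mass solution, let $\Lambda(t):=\int_0^t\lambda$. Then $e^\Lambda u$ solves (\ref{0v}) in the variable $s=\int_0^te^{-\Lambda}$. It thus coincides with $v$, whence $m(s)=e^{\Lambda(t)}$, and (\ref{trafo}) follows.
\end{proof}

We record two by-products. As $\lambda'=2\int u_t^2/u\ge2\|u_t\|_1^2$, we have
\begin{equation}\label{length}
 \int_t^{t'}\|u_t\|_1\le\sqrt{(t'-t)(\lambda(t')-\lambda(t))}\qquad\mbox{for }0<t<t'.
\end{equation}
Furthermore, $Au\ge-\frac1{sm(s)}$ with $m=e^\Lambda$, so that we can fix $t_\star\ge1$ such that
\begin{equation}\label{tstar}
 Au\ge-\frac1t\qquad\mbox{and}\qquad\lambda(t)\ge\frac{3\mu}4\qquad\mbox{for all }t\ge t_\star.
\end{equation}
If $\lambda\ge0$ throughout, then $t\le sm(s)$, and the first of these inequalities holds for all $t>0$.

\section{Entropy identities and the speed of propagation}\label{sec3}
From now on we let
\[
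 w(t):=\frac1t\int_0^tu(t')\,dt',\qquad \ell(t):=\frac2{t^2}\int_0^t\Lambda,\qquad V:=\ln\frac1{u_0}.
\]
Since $\ell(t)=2\int_0^1(1-\xi)\lambda(t\xi)d\xi$, the function $\ell$ is nondecreasing with $\ell\le\lambda$ and $\ell(t)\to\mu$. Integrating $(\ln u)_t=Au-\lambda$ gives
\begin{equation}\label{log}
 \ln\frac{u(t)}{u(t')}=A\int_{t'}^tu-\int_{t'}^t\lambda,\qquad\mbox{and in particular}\qquad Aw(t)=\frac{\Lambda(t)+\ln u(t)+V}t,
\end{equation}
for $t>0$ and $t'\ge0$ in the sense of distributions.

For positive probability densities $f$ and $g$, let $H(f|g):=\int f\ln\frac fg\ge0$. The pointwise inequality $f\ln\frac fg-f+g\ge Nf-(e^N-1)g$, used with $N=0$ outside $G$, shows that
\begin{equation}\label{dv}
 N\int_Gf\le H(f|g)+e^N\int_Gg\qquad\mbox{for all $N>0$ and measurable }G\subset\R^n.
\end{equation}

\begin{lem}\label{lem_ent}
For $t>0$ and $t'\ge0$ we have
\begin{equation}\label{ent}
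 H(u(t)|u(t'))=\B\Big(u(t),\int_{t'}^tu\Big)-\int_{t'}^t\lambda .
\end{equation}
Moreover,
\begin{equation}\label{Ew}
 E(w(t))\ge\ell(t)\qquad\mbox{for all }t>0,
\end{equation}
and whenever $0<a<b$,
\begin{equation}\label{three}
 \int_a^b\Big\{H(u(t)|u(a))+H(u(t)|u(b))\Big\}dt=\int_a^b(2t-a-b)\lambda(t)\,dt\le\frac{(b-a)^2}4\big(\lambda(b)-\lambda(a)\big).
\end{equation}
\end{lem}
\begin{proof}
We test (\ref{log}) by $\zeta_\rho u(t)$. As $u(t)\ln\frac{u(t)}{u(t')}\ge u(t)-u(t')\in L^1$, we may let $\rho\to\infty$ to obtain (\ref{ent}). By symmetry of $\B$, the integrals of $\B(u(t),\int_a^tu)$ and of $\B(u(t),\int_t^bu)$ over $t\in(a,b)$ both equal $\frac12E(\int_a^bu)$. Integrating (\ref{ent}) with $t'=0$ thus gives (\ref{Ew}). If we add the integrated identities for $t'=a$ and $t'=b$, the terms containing $\B$ cancel, and (\ref{three}) results.
\end{proof}

Next we show that smallness of $u$ improves itself. We abbreviate $\kappa:=\frac\mu{8n+8}$.

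\begin{lem}\label{lem_bar}
Let $x_0\in\R^n$, $r\in(0,1]$ and $t_0\ge t_\star$.\\
i) If $u\le\kappa r^2$ in $\oB_r(x_0)\times[t_0,t_1]$, then $u(x_0,t)\le e^{-\mu(t-t_0)/2}\max_{\oB_r(x_0)}u(t_0)$ for all $t\in[t_0,t_1]$.\\
ii) If $u\le\kappa r^2$ in $\oB_{2r}(x_0)\times[t_0,\infty)$, then $v(x_0,\cdot)$ is bounded on $(0,T)$ by a constant independent of $x_0$.
\end{lem}
\begin{proof}
Let $\eps(t):=e^{-\mu(t-t_0)/2}$. In i), the function $\overline u:=\kappa|x-x_0|^2+\eps(t)\max_{\oB_r(x_0)}u(t_0)$ satisfies $A\overline u\le(2n+2)\kappa=\frac\mu4$ in $B_r(x_0)$. Hence $\overline u(A\overline u-\lambda)\le-\frac\mu2\overline u\le\overline u_t$, and $u\le\overline u$ by comparison.

In ii), part i) shows that $u\le\kappa r^2\eps(t)$ in $\oB_r(x_0)$, so that $u_t\le u\Delta u+(\kappa\eps-\lambda)u$ there. Let $b$ solve $b'=((2n+1)\kappa\eps-\lambda)b$ with $b(t_0)=\kappa$. Since $(2n+1)\kappa\eps-\lambda\le-\frac\mu2$, the function $\kappa\eps(t)|x-x_0|^2+b(t)$ is a supersolution of this inequality. Therefore $u(x_0,t)\le b(t)\le Ce^{-\Lambda(t)}$, and it remains to recall that $v=e^\Lambda u$.
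\end{proof}

Together with (\ref{three}), this yields a bound on the propagation speed which holds for all initial data.

\begin{lem}\label{lem_speed}
There is a nondecreasing function $\rho$ with $\rho(t)\to\infty$ and $\rho(t)=o\big((\ln t)^{\frac{n+1}{n+2}}\big)$ as $t\to\infty$, such that
\begin{equation}\label{front}
 u(x,t)\le e^{-\mu t/2}\qquad\mbox{for all sufficiently large $t$ and all }|x|\ge\rho(t).
\end{equation}
\end{lem}
\begin{proof}
Let $t_0$ be large, and suppose that $u(x,t_0)\le e^{-\mu t_0/2}$ for $|x|\ge\rho_0$. We put
\[
 \eps:=\lambda(3t_0)-\lambda(t_0)+\frac1{t_0},\qquad r:=c_1\eps^{\frac1{n+2}},\qquad Z(x,t):=\int_{t_0}^tu(x,t')dt',
\]
with $c_1\ge1$ to be chosen. We claim that
\begin{equation}\label{step}
 u(x,t)\le e^{-\mu t/2}\qquad\mbox{for }|x|\ge\rho_0+3r\mbox{ and }t\in[t_0,2t_0].
\end{equation}
Note that $r\le1$ for large $t_0$. If $|x|\ge\rho_0+r$, then (\ref{dv}) with $N=\frac{\mu t_0}2$ and (\ref{three}) show that
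\[
 \frac{\mu t_0}2\int_{B_r(x)}Z(\cdot,3t_0)\le t_0^2\big(\lambda(3t_0)-\lambda(t_0)\big)+2t_0|B_1|\le Ct_0^2\eps .
\]
Since $AZ(\cdot,3t_0)\ge-\ln3$ by (\ref{tstar}), we infer from (\ref{mv}) that
\[
 Z(x,3t_0)\le C(c_1^{-n-2}t_0+1)r^2\le\kappa t_0r^2\qquad\mbox{for }|x|\ge\rho_0+r,
\]
if first $c_1$ and then $t_0$ are chosen large, independently of $\rho_0$.

Now let $|x_0|\ge\rho_0+2r$. The function $Z-\kappa t_0|x-x_0|^2-(t-t_0)e^{-\mu t_0/4}$ is nonpositive on the parabolic boundary of $B_r(x_0)\times(t_0,3t_0]$. At a positive maximum we would have $Z_t\ge e^{-\mu t_0/4}$ and $AZ\le(2n+1)\kappa t_0<\frac{\mu t_0}4$. This is impossible, because $Z_t=u\le e^{AZ-\mu t_0/2}$ by (\ref{log}). Thus $Z(x_0,3t_0)\le2t_0e^{-\mu t_0/4}$. As $u_t\ge-(1+\mu)u$ and $r^{n+2}\ge\frac1{t_0}$, for large $t_0$ it follows that
\[
 u(x_0,t)\le e^{1+\mu}\int_t^{t+1}u(x_0,\cdot)\le Ct_0e^{-\mu t_0/4}\le\kappa r^2\qquad\mbox{for all }t\in[t_0,2t_0].
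\]
Lemma \ref{lem_bar} i) now implies (\ref{step}).

For fixed large $t_0$ some $\rho_0$ as above exists, since (\ref{mv}) entails that $u(x,t_0)\to0$ as $|x|\to\infty$. We apply (\ref{step}) successively at the times $2^jt_0$. The corresponding numbers $\eps_j$ are summable, because $\lambda$ is monotone and bounded. By H\"older's inequality, $\sum_{j\le N}\eps_j^{1/(n+2)}=o(N^{\frac{n+1}{n+2}})$ as $N\to\infty$, which proves the lemma.
\end{proof}

In Sections \ref{sec4} and \ref{sec5}, the initial data will enter only through the following localization property:
\begin{equation}\label{loc}
 \mbox{(\ref{front}) holds with a nondecreasing $\rho$ such that $\rho(t)\to\infty$ and }\max_{\oB_{2\rho(t)}}V=o(t)\mbox{ as }t\to\infty.
\end{equation}
It also confines the mass of $w$.

\begin{lem}\label{lem_tail}
If (\ref{loc}) holds, then $\int_{\{|x|>\rho(t)+1\}}w(t)\to0$ as $t\to\infty$.
\end{lem}
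\begin{proof}
Fix a large $t_0$. For $t_1>t_0$ take a smooth $\chi:\R^n\to[0,1]$ with $\chi=0$ in $B_{\rho(t_1)}$, $\chi=1$ outside $B_{\rho(t_1)+1}$ and $|\Delta\chi|\le C$. Testing (\ref{0}) by $1-\chi$ and using $\int u=1$ and (\ref{front}), we find that on $(t_0,t_1)$,
\[
 \frac d{dt}\int\chi u=\int\chi\big(u^2-|\nabla u|^2-\lambda u\big)+\frac12\int u^2\Delta\chi\le-\frac\mu2\int\chi u+Ce^{-\mu t/2}.
\]
Hence $\int\chi w(t_1)\le C/t_1$.
\end{proof}

\section{Quantization of the limiting payoff}\label{sec4}
\subsection{Classification of equilibria}
Symmetry results of the following kind are well known (\cite{CEF}, \cite{Br}). As the nonlinearity is discontinuous here, we include a proof by moving planes in the manner of \cite{BN}.

\begin{lem}\label{lem_class}
Let $0\le f\in L^1\cap L^\infty$ satisfy $0\le Af\le\mu$ in the sense of distributions, and $f\cdot(Af-\mu)=0$ a.e. Then $f$ is a finite sum of functions $\mu\Phi(\cdot-a_i)$ with $|a_i-a_j|\ge2R$ for $i\ne j$.
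\end{lem}
\begin{proof}
By elliptic regularity, $f\in W^{2,q}_{loc}$ for all $q<\infty$, and $\nabla f$ is bounded and continuous. In particular, $f(x)\to0$ as $|x|\to\infty$. If $f\le\kappa$ in $\oB_1(x_0)$, then $f-\kappa|x-x_0|^2$ has no positive maximum in this ball, because $\Delta f\ge\mu-\kappa>2n\kappa$ wherever $f>0$. Thus $f$ has compact support.

Let $D$ be a component of $\{f>0\}$, and $g:=f\one_D$. Since $f$ and $\nabla f$ vanish on $\partial D$, we have $g\in W^{2,q}(\R^n)$ and $Ag=\mu\one_D$. Given a unit vector $\nu$ and $\sigma\in\R$, let $\Sigma_\sigma:=\{x\cdot\nu>\sigma\}$, let $g^\sigma$ be the reflection of $g$ across $\partial\Sigma_\sigma$, and put $z_\sigma:=(g-g^\sigma)_+\one_{\Sigma_\sigma}$. On $\{z_\sigma>0\}\subset D$ we have $A(g-g^\sigma)\ge0$, so that $\|\nabla z_\sigma\|_2\le\|z_\sigma\|_2$. By (\ref{fk}), either $z_\sigma\equiv0$ or $|\{z_\sigma>0\}|\ge c(n)$.

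Let $\sigma_0\in\R$ be minimal such that $z_\sigma\equiv0$ for all $\sigma\ge\sigma_0$. If $g<g^{\sigma_0}$ held throughout $D\cap\Sigma_{\sigma_0}$, then $|\{z_\sigma>0\}|\to0$ as $\sigma\to\sigma_0$, contradicting minimality. By the strong maximum principle, $g=g^{\sigma_0}$ therefore holds near some point of $D$, and by analyticity on a component of $D\cap\{g^{\sigma_0}>0\}$. This component is then relatively closed both in $D$ and in $\{g^{\sigma_0}>0\}$, whence $g\equiv g^{\sigma_0}$.

As $\nu$ was arbitrary, $g$ is radially symmetric and nonincreasing about its centroid $a$. So $D$ is a ball, in which $g=\mu+b\phi(|x-a|)$ with some $b\neq 0$. Monotonicity and the condition $\nabla g=0$ on $\partial D$ force its radius to be $R$, so that $g=\mu\Phi(\cdot-a)$. Since $f\in L^1$, there are only finitely many components.
\end{proof}

We shall also need that
\begin{equation}\label{kernel}
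 \{h\in H_0^1(B_R):Ah=0\}={\rm span}\{\partial_1W,\dots,\partial_nW\}.
\end{equation}
Indeed, spherical harmonics of degree $l$ contribute to this kernel if and only if $J_{n/2-1+l}(R)=0$. By the interlacing of zeros of Bessel functions, this happens only for $l=1$.

\subsection{Decomposition of time averages}
\begin{lem}\label{lem_dec}
Assume (\ref{loc}). Then there exist $k\in\N$, times $t_j\to\infty$ and admissible $\ba^j\in(\R^n)^k$ such that $\mu=\frac{\mu_1}k$ and $\|w(t_j)-P_{\ba^j}\|_2\to0$.
\end{lem}
\begin{proof}
We take any $t_j\to\infty$, pass to subsequences without mention, and write $f_j:=w(t_j)$, $\rho_j:=\rho(t_j)$ and $\chi_j:=\zeta_{\rho_j}$. By (\ref{Ew}), $(f_j)$ is bounded in $H^1\cap L^1\cap L^\infty$. According to (\ref{log}) and (\ref{loc}), there are $\eps_j\searrow0$ such that $g_j:=\mu+\eps_j-Af_j\ge0$ in $B_{2\rho_j}$. Thanks to (\ref{Ew}) and Lemma \ref{lem_tail},
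\begin{equation}\label{gap}
 0\le\int\chi_jf_jg_j\le\mu+\eps_j-\ell(t_j)+\int(1-\chi_j)f_j^2+\int f_j\nabla f_j\cdot\nabla\chi_j\to0 .
\end{equation}

Suppose that $f_j(\cdot+y_j)\to f\not\equiv0$ weakly in $H^1$, and hence in $L^2_{loc}$. Then $|y_j|\le\rho_j+C$ by Lemma \ref{lem_tail}, so that on any compact set $\chi_j(\cdot+y_j)=1$ for large $j$. It follows that $Af\le\mu$, while (\ref{tstar}) implies $Af\ge0$. For $0\le\varphi\in C_0^\infty(\R^n)$, integration by parts and weak lower semicontinuity of $\int\varphi|\nabla\cdot|^2$ turn (\ref{gap}) into $\int\varphi f(\mu-Af)\le0$. Thus Lemma \ref{lem_class} applies to $f$, and in particular $\int f\ge\mu/\mu_1$.

Assume that $l\ge0$ such limits $f^1,\dots,f^l$ have been found, along sequences $(y_j^i)_{j}$ whose mutual distances diverge. Let $P_j:=\sum_if^i(\cdot-y_j^i)$ and $h_j:=f_j-P_j$. Unless $\|h_j\|_2\to0$, Lions' lemma provides a further sequence with a nonzero limit, and this sequence necessarily diverges from the previous ones. As the masses of the limits add up to at most $1$, the procedure terminates with $\|h_j\|_2\to0$.

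Then for large $j$, $P_j$ is a sum of $k$ translates of $\mu\Phi$ with disjoint positivity sets. Moreover, $\int P_j=k\mu/\mu_1\le1$, $E(P_j)=\mu\int P_j$ and $\B(P_j,h_j)=\int h_jAP_j\to0$. Consequently,
\[
 \ell(t_j)\le E(f_j)=E(P_j)+2\B(P_j,h_j)+E(h_j)\le\mu\cdot\frac{k\mu}{\mu_1}+o(1).
\]
Since $\ell(t_j)\to\mu$, this shows that $k\mu=\mu_1$.
\end{proof}

\section{Convergence. Proof of Theorems \ref{conv} and \ref{dicho}}\label{sec5}
Until the last subsection we assume (\ref{loc}), and take $k$ from Lemma \ref{lem_dec}.

\subsection{Configurations of slightly overlapping balls}
Since balls may touch, we have to allow small overlaps. For $\ba\in(\R^n)^k$ we let $|\ba|:=\max_i|a_i|$ and
\[
 \omega(\ba):=\max_{i\ne j}(2R-|a_i-a_j|)_+,\qquad\Theta_\ba:=\sum_{i=1}^k\one_{B_R(a_i)},\qquad Q(\ba):=\int P_\ba(\Theta_\ba-1)\ge0,
\]
with $\omega:=0$ if $k=1$. Then $AP_\ba=\mu\Theta_\ba$. Both $Q(\ba)$ and $\|(\Theta_\ba-1)_+\|_2$ tend to zero as $\omega(\ba)\to0$.

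\begin{lem}\label{lem_geo}
If $|\ba-\bb|\le R$ and $\omega(\bb)\le R$, then
\[
 |\ba-\bb|^{n+2}\le C\big(Q(\bb)+\|(P_\ba-2P_\bb)_+\|_2\big).
\]
\end{lem}
\begin{proof}
Let $\sigma:=|\ba-\bb|=|a_i-b_i|>0$ and $\omega:=\omega(\bb)$. The point $x:=b_i+\frac R\sigma(a_i-b_i)$ satisfies $|x-a_i|=R-\sigma$ and $|x-b_j|\ge R-\omega$ for all $j$. Hence $z:=(P_\ba-2P_\bb)_+$ fulfills $z(x)\ge c\sigma^2-C\omega^2$. As $z$ is uniformly Lipschitz continuous, we have $z(x)^{n+2}\le C\|z\|_2^2$. Finally, integrating over the ball of radius $\frac\omega4$ around the midpoint of two closest centers shows that $Q(\bb)\ge c\omega^{n+2}$.
\end{proof}

\begin{lem}\label{lem_coer}
There exist $\omega_0>0$ and $C>0$ with the following property. If $\omega(\ba)\le\omega_0$, and if $h\in H^1\cap L^1$ satisfies $Ah\in L^1_{loc}$ and
\begin{equation}\label{orth}
 \int h\,\nabla W(\cdot-a_i)=0\qquad\mbox{for }i=1,\dots,k,
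\end{equation}
then
\[
 \|h\|_2\le\frac14\|\nabla h\|_2+C\int_{\R^n\setminus S_\ba}|h|+C\int P_\ba|Ah| .
\]
\end{lem}
\begin{proof}
Otherwise there are $\ba^j$ with $\omega(\ba^j)\to0$, and $h_j$ satisfying (\ref{orth}), $\|h_j\|_2=1$ and $\|\nabla h_j\|_2\le4$, for which both integrals on the right tend to zero. By interpolation, $\|h_j\|_{L^2(\R^n\setminus S_{\ba^j})}\to0$. After relabeling, translating and extracting, we may thus assume that $a_1^j=0$, that $h_j\rightharpoonup h$ in $H^1$ with $h\not\equiv0$ in $B_R$, and that each of the other centers converges or tends to infinity. The limit balls are disjoint, $Ah=0$ in each of them, and $h=0$ outside their union.

If $n\ge2$, then $\partial B_R$ meets the other closed balls in finitely many points, so that $h$ has zero trace on $\partial B_R$. If $n=1$, then $h$ is continuous and vanishes at the ends of each chain of touching intervals. It also takes equal values at both endpoints of each interval, because these have length $2\pi$. In both cases $h\in H_0^1(B_R)$, and (\ref{kernel}) and (\ref{orth}) give the contradiction $h\equiv0$ in $B_R$.
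\end{proof}

\subsection{Exclusion of drift}
We measure the accumulated lack of payoff by
\[
 I(t):=\int_0^t(\mu-\lambda)\ge0\qquad\mbox{and}\qquad J(t):=\frac1t\int_0^tI,
\]
so that $\ell(t)=\mu-\frac{2J(t)}t$. The next lemma is the core of the convergence proof. It is essential that the coefficient of $d$ in its second inequality be equal to $1$.

\begin{lem}\label{lem_core}
There exist $\delta\in(0,\frac12)$ and $C_\star>0$, depending only on $n$ and $k$, with the following property. Let $t>0$, $K\ge0$ and $\ba$ be such that $\omega(\ba)\le2\delta$ and $\ln u(t)+V\le K$ in $S_\ba$. Suppose that $h:=w(t)-P_\ba$ satisfies (\ref{orth}) and $\|h\|_2\le\delta$, and that $d:=\frac{J(t)+K}t\le\delta$. Then
\[
 \|h\|_2^2+Q(\ba)\le C_\star d\qquad\mbox{and}\qquad\frac{I(t)}t\le d+C_\star d^2 .
\]
\end{lem}
\begin{proof}
We omit the arguments $t$ and $\ba$, and set
\[
 X:=\int(1-\Theta)w=-Q-\int\Theta h,\qquad Y:=\mu X+\frac Kt,
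\]
so that $Y\le C\delta$. By (\ref{log}), $g:=\mu-\frac{I-K}t-Aw$ is nonnegative in $S$. Since $\int PAw=\mu\int\Theta w=\mu(1-X)$, we obtain
\begin{equation}\label{IY}
 0\le\int Pg=Y-\frac It,
\end{equation}
and in particular $Y\ge0$. As $Ah=-g-\frac{I-K}t-\mu(\Theta-1)$, it follows that $\int P|Ah|\le Y+d+\mu Q$. Furthermore,
\[
 \int_{\R^n\setminus S}|h|=X+\int(\Theta-1)_+w\le\frac Y\mu+Q+\|(\Theta-1)_+\|_2\|h\|_2 .
\]
For small $\delta$, Lemma \ref{lem_coer} therefore yields $\|h\|_2\le\frac12\|\nabla h\|_2+C(Y+d+Q)$, and thus
\[
 E(h)\le-\|h\|_2^2+C(Y^2+d^2+Q^2).
\]
On the other hand, (\ref{Ew}) and the identity $E(P)=\mu(1+Q)$ show that
\[
 \mu-\frac{2J}t\le E(w)=2\B(P,w)-E(P)+E(h)=\mu-2\mu X-\mu Q+E(h).
\]
In combination,
\[
 2Y+\mu Q+\|h\|_2^2\le2d+C(Y^2+d^2+Q^2).
\]
If $\delta$ is small, then $CY\le1$ and $CQ\le\frac\mu2$, so that $Y+Q+\|h\|_2^2\le Cd$. Reinserting this gives $Y\le d+Cd^2$, and (\ref{IY}) completes the proof.
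\end{proof}

\begin{lem}\label{lem_trap}
There exist an admissible $\ba$ and $C>0$ such that with $\gamma_0:=\frac1{4n+8}$ we have
\[
 \|w(t)-P_\ba\|_1\le Ct^{-\gamma_0}\qquad\mbox{and}\qquad I(t)\le C\ln t\qquad\mbox{for all }t\ge2.
\]
\end{lem}
\begin{proof}
With large $j$ to be fixed, we take $t_0:=t_j$ and $\bb:=\ba^j$ from Lemma \ref{lem_dec}. By Lemma \ref{lem_tail}, each ball $B_R(b_i)$ meets $B_{\rho(t_0)+1}$, so that $B_{R+1}(b_i)\subset B_{2\rho(t_0)}$. We put
\[
 K:=\Big(\ln\sup u+\max_{\oB_{2\rho(t_0)}}V\Big)_+,\qquad D(t):=J(t)+K,\qquad d(t):=\frac{D(t)}t .
\]
Then $d_0:=d(t_0)$ and $\eps_0:=\|w(t_0)-P_\bb\|_2$ tend to zero as $j\to\infty$.

By Lemma \ref{lem_geo} we can choose $\delta_1\in(0,\min\{\delta,\frac1{2C_\star}\})$, independent of $j$, such that $\|P_\ba-P_\bb\|_2>2\delta_1$ whenever $|\ba-\bb|=\delta$. Let $t_1\in(t_0,\infty]$ be maximal such that
\[
 d(t)<\delta_1\qquad\mbox{and}\qquad\|w(t)-P_\bb\|_2<\delta_1\qquad\mbox{for all }t\in[t_0,t_1).
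\]
For such $t$, let $\ba(t)$ minimize $\|w(t)-P_\ba\|_2$ over $\{|\ba-\bb|\le\delta\}$. By our choice of $\delta_1$ the minimum is interior, so that $h(t):=w(t)-P_{\ba(t)}$ satisfies (\ref{orth}). Lemma \ref{lem_core} thus applies and shows that
\begin{equation}\label{ode}
 tD'=I-J\le K+C_\star dD\le K+\frac D2\qquad\mbox{on }[t_0,t_1).
\end{equation}
Hence $t^{-1/2}(D+2K)$ is nonincreasing, and therefore
\begin{equation}\label{d}
 d(t)\le3d_0\Big(\frac{t_0}t\Big)^{1/2}\qquad\mbox{for all }t\in[t_0,t_1).
\end{equation}

If $t\le t'\le2t$, then $w(t)\le2w(t')$ by positivity of $u$. For $t_0\le t\le t'<t_1$ this means that $P_{\ba(t)}-2P_{\ba(t')}\le2h(t')-h(t)$. Lemma \ref{lem_geo}, Lemma \ref{lem_core} and (\ref{d}) then yield
\begin{equation}\label{drift}
 |\ba(t)-\ba(t')|\le C\Big(\frac{d_0^2t_0}t\Big)^{\gamma_0},
\end{equation}
with $C$ independent of $j$. By dyadic summation, (\ref{drift}) extends to all $t'\in[t,t_1)$. In particular,
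\[
 \|w(t)-P_\bb\|_2\le\|h(t)\|_2+C|\ba(t)-\ba(t_0)|+2\eps_0\le Cd_0^{2\gamma_0}+2\eps_0\qquad\mbox{on }[t_0,t_1).
\]
Together with (\ref{d}) this shows that $t_1=\infty$ if $j$ is large enough.

Now by (\ref{drift}), $\ba(t)$ converges to some $\ba$, which is admissible because $Q(\ba(t))\to0$. Moreover,
\[
 \|w(t)-P_\ba\|_1=2\int(P_\ba-w(t))_+\le C\|w(t)-P_\ba\|_2\le Ct^{-\gamma_0}.
\]
Finally, (\ref{ode}) and (\ref{d}) give $D'\le\frac Kt+Ct^{-3/2}D$, whence $I\le2D\le C\ln t$.
\end{proof}

\subsection{From time averages to the solution}
We write $P:=P_\ba$ and $S:=S_\ba$ with $\ba$ as in Lemma \ref{lem_trap}.

\begin{lem}\label{lem_rate}
The estimates (\ref{rates}) hold with $\gamma:=\frac{\gamma_0}{10}$.
\end{lem}
\begin{proof}
By monotonicity, $\mu-\lambda(t)\le\frac{I(t)}t\le C\frac{\ln t}t$. With $\tau:=t^{1-\gamma_0/2}$, Lemma \ref{lem_trap} and (\ref{length}) show that
\[
 \|u(t)-P\|_1\le\Big\|\frac1\tau\int_t^{t+\tau}(u-P)\Big\|_1+\sqrt{\tau(\mu-\lambda(t))}\le C\frac{t^{1-\gamma_0}}\tau+C\sqrt{\frac{\tau\ln t}t}\le Ct^{-\gamma_0/5}.
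\]
Since $E(u-P)=\lambda+\mu-2\mu\int_Su\ge\lambda-\mu$, we also have $\|u-P\|_{H^1}^2\le2\|u-P\|_2^2+\mu-\lambda$. Here $\|u-P\|_2^2\le C\|u-P\|_1$ by boundedness of $u$.
\end{proof}

The degeneracy prevents a direct use of parabolic regularity theory. Uniform convergence will instead result from a De Giorgi iteration on long time intervals.

\begin{lem}\label{lem_unif}
We have $\|u(t)-P\|_\infty\to0$ as $t\to\infty$.
\end{lem}
\begin{proof}
As $\Delta u\ge-C$ for $t\ge t_\star$, the value $u(x,t)$ exceeds the mean of $u(t)$ over $B_r(x)$ by at most $Cr^2$. Thus $\|(u(t)-P)_+\|_\infty\to0$ by Lemma \ref{lem_rate}.

For the lower estimate we fix $\eps>0$, on which constants may now depend. For $i\ge0$ let
\[
 p_i:=P-(2-2^{-i})\eps,\qquad z_i:=(p_i-u)_+,\qquad\Psi_i:=\int_u^\infty\frac{(p_i-\xi)_+}\xi\,d\xi,\qquad g_i(t):=|\{z_i(t)>0\}| .
\]
The support of $z_i$ is a compact subset of $S$, where $AP=\mu\ge\lambda$. Therefore
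\[
 \frac d{dt}\int\Psi_i=\int z_i(\lambda-Au)\le\int z_iA(P-u)\le-\int|\nabla z_i|^2+Cg_i .
\]
By (\ref{ab}) we have $u\ge ce^{-\Lambda(t)}$ in $S$, so that $cz_i^2\le\Psi_i\le Ct\one_{\{z_i>0\}}$ for $t\ge1$.

Given a large $\tau$, let $T_i:=[(\frac34-2^{-i-2})\tau,\tau]$, $Y_i:=\int_{T_i}g_i$ and $N_i:=\sup_{T_i}g_i$. A temporal cut-off with slope $2^{i+3}/\tau$ yields
\[
 \sup_{T_{i+1}}\int z_i^2+\int_{T_{i+1}}\!\int|\nabla z_i|^2\le C2^iY_i,
\]
with $C$ independent of $\tau$. Since $g_{i+1}\le C4^i\int z_i^2$, this and (\ref{fk}) imply that
\[
 N_{i+1}\le C8^iY_i\qquad\mbox{and}\qquad Y_{i+1}\le C8^iN_i^{2/n}Y_i .
\]
Here $Y_0\le C\tau$, and $N_i\le C\tau^{-\gamma}$ by Lemma \ref{lem_rate}. Hence for any fixed $i_0>\frac n{2\gamma}$ we have $Y_{i_0}\to0$ as $\tau\to\infty$. Both inequalities together give $Y_{i+2}\le C^{i+1}Y_i^{1+2/n}$. For large $\tau$, the usual iteration lemma (\cite[Chapter II, Lemma 5.6]{LSU}) therefore shows that $Y_i\to0$ as $i\to\infty$. This means that $u(\tau)\ge P-2\eps$.
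\end{proof}

\subsection{Proof of Theorem \ref{conv}, Corollary \ref{blowup} and Theorem \ref{dicho}}
\begin{proof}[Proof of Theorem \ref{conv}]
With $\rho$ from Lemma \ref{lem_speed}, (\ref{lower}) implies that $\max_{\oB_{2\rho(t)}}V\le Ce^{o(\ln t)}=o(t)$. Thus (\ref{loc}) holds, and Lemmata \ref{lem_dec}, \ref{lem_rate} and \ref{lem_unif} apply.
\end{proof}

\begin{proof}[Proof of Corollary \ref{blowup}]
The convergence follows from (\ref{trafo}), as $\frac1\mu P_\ba=\sum_i\Phi(\cdot-a_i)$. Since $u(t)\to0$ uniformly outside $S_\ba$, the boundedness statement results from Lemma \ref{lem_bar} ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dicho}]
Necessity is clear. If $v$ is bounded outside a ball, then $u=e^{-\Lambda}v\le e^{-\mu t/2}$ there for large $t$. Hence (\ref{loc}) holds with any $\rho$ which tends to infinity slowly enough, and the two preceding proofs apply. In each of the two particular cases we have $\sup_{t\ge1}\int_{B_1(x)}u(t)\to0$ as $|x|\to\infty$. By (\ref{mv}) and (\ref{tstar}), $u(x,t)\le\kappa$ for large $|x|$ and $t$, and Lemma \ref{lem_bar} ii) bounds $v$ outside a ball.
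\end{proof}

\section{Escape along a channel. Proof of Theorem \ref{escape}}\label{sec6}
Let $n\ge2$, and write $x=(x_1,x')$. We denote by $\cP$ the set of nonnegative $f\in H^1(\R^n)$ with $\int f=1$ and $f(x_1,-x')=f(x_1,x')$. For $a\in\R$ we abbreviate $B_r^a:=B_r(ae_1)$ and $W^a:=W(\cdot-ae_1)$.

\subsection{Densities with almost maximal payoff}
\begin{lem}\label{lem_stab}
If $(f_j)\subset\cP$ and $E(f_j)\to\mu_1$, then $\inf_{a\in\R}\|f_j-W^a\|_1\to0$.
\end{lem}
\begin{proof}
The sequence is bounded in $H^1$, and $\|f_j\|_2^2\ge E(f_j)$. By Lions' lemma, any subsequence has a further subsequence along which $\tilde f_j:=f_j(\cdot+y_j)\to f\not\equiv0$ weakly in $H^1$ and a.e., for suitable $y_j$. With $b:=\int f\in(0,1]$ we have $\|\tilde f_j-f\|_1\to1-b$, and by (\ref{nash}),
\[
 \mu_1=E(f)+\lim E(\tilde f_j-f)\le\mu_1\big(b^2+(1-b)^2\big).
\]
Hence $b=1$ and $E(f)=\mu_1$, so that $f$ is a translate of $W$. By the symmetry of $f_j$, the distance of the center of $f(\cdot-y_j)$ from the $x_1$-axis tends to zero.
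\end{proof}

Near $W$, the payoff is concave up to translations, in the following sense.

\begin{lem}\label{lem_conc}
There exist $\delta\in(0,\frac15)$ and $C_0\ge2$ such that $E(h)\le C_0\|h-g\|_2^2$ for all $h\in H^1$ and all $g\in L^2$ which vanish outside some ball of radius $R+5\delta$ and satisfy $\int g=0$ and $\int xg=0$.
\end{lem}
\begin{proof}
Otherwise we find such $g_j$, vanishing outside $B_{R+1/j}$, and $h_j$ with $\|h_j\|_2=1$ and $E(h_j)>j\|h_j-g_j\|_2^2$. Then $\|\nabla h_j\|_2\le1$ and $\|h_j-g_j\|_2\to0$. A subsequence thus converges in $L^2$ to some $h\in H_0^1(B_R)$ with $\|h\|_2=1$, $E(h)\ge0$, $\int h=0$ and $\int xh=0$.

For $\varphi\in C_0^\infty(B_R)$ with $\int\varphi=0$ and small $\eps$, (\ref{nash}) says that $\mu_1\ge E(W+\eps\varphi)=\mu_1+\eps^2E(\varphi)$. So $E\le0$ on the functions of mean zero in $H_0^1(B_R)$, and therefore $\B(h,\cdot)$ vanishes on this subspace. Since also $\B(h,W)=\mu_1\int h=0$, we obtain $Ah=0$ in $B_R$. By (\ref{kernel}), $h=b\cdot\nabla W$ with $b=-\int xh=0$, a contradiction.
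\end{proof}

For the rest of the paper, $\delta$ and $C_0$ are these constants. Removing a small tail increases the payoff:

\begin{lem}\label{lem_cut}
There exists $\eta\in(0,\frac{\mu_1}{16n+16})$ with the following property. Let $F\in\cP$ be continuous with $E(F)\ge\frac78\mu_1$, $\|F-W^a\|_1\le\eta$ and $F\le\eta$ outside $B^a_{R+\delta/2}$. Then there is $f\in\cP$, supported in $\oB^a_{R+\delta}$, such that $f\le2F$ and $E(f)\ge E(F)+4C_0\|F-f\|_2^2$.
\end{lem}
\begin{proof}
We may assume that $a=0$. Let
\[
 \psi:=4\eta\delta^{-2}(R+\delta-|x|)_+^2,\qquad z:=(F-\psi)_+\one_{\{|x|>R+\delta/2\}},\qquad Z:=\int z\le\eta .
\]
As $\psi=\eta$ on $\partial B_{R+\delta/2}$, we have $z\in H^1$. Since $F-z=\psi$ on $\{z>0\}$, and since $A\psi\le C\eta$ there, we find that
\[
 E(F)=E(F-z)+2\int zA\psi+E(z)\le E(F-z)+C\eta Z.
\]
For small $\eta$, the function $f:=\frac{F-z}{1-Z}$ therefore satisfies
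\[
 E(f)\ge(1+2Z)E(F-z)\ge E(F)+\mu_1Z,
\]
whereas $\|F-f\|_2^2\le2\|z\|_2^2+CZ^2\le C\eta Z$. Here $C$ does not depend on $\eta$.
\end{proof}

We next fix $\eta'\in(0,\min\{\eta,\frac14\})$ such that $C(n)(\frac\delta2)^{-n}\eta'\le\frac\eta2$, with $C(n)$ from (\ref{mv}). By Lemma \ref{lem_stab} there is $\eps_\star\in(0,\min\{1,\frac{\mu_1}8\})$ such that each $F\in\cP$ with $E(F)\ge\mu_1-\eps_\star$ has a \emph{center}, by which we mean any $a\in\R$ with $\|F-W^a\|_1\le\eta'$. If $\|F-\tilde F\|_1\le1$, then any centers of $F$ and $\tilde F$ differ by less than $2R$. Decreasing $\eta'$ and $\eps_\star$ if necessary, we also achieve that
\begin{equation}\label{centroid}
 \Big|\int xF\Big|\le2\delta\qquad\mbox{for all $F\in\cP$ supported in $\oB_{R+\delta}$ with }E(F)\ge\mu_1-\eps_\star .
\end{equation}

\subsection{Construction of the initial data}
For $r\in[\frac R2,R]$ let
\[
 M(r):=\sup\Big\{E(f):\ f\in\cP,\ {\rm supp}\,f\subset\oB_{R+\delta}\cap\{|x'|\le r\}\Big\},
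\]
and define $\cT_\theta f(x):=\theta^{1-n}f(x_1,x'/\theta)$. If $f$ ranges over a bounded subset of $H^1$ and is supported in $\{|x'|\le R+1\}$, then
\begin{equation}\label{stretch}
 \Big|\frac{d}{d\theta}E(\cT_\theta f)\Big|+\Big|\frac{d^2}{d\theta^2}E(\cT_\theta f)\Big|\le C\quad\mbox{and}\quad\|\cT_\theta f-f\|_2\le C|\theta-1|\qquad\mbox{for }\theta\in[\tfrac12,2].
\end{equation}
Hence the nondecreasing function $M$ is Lipschitz continuous. Moreover, $M(R)=\mu_1$, while $M(r)<\mu_1$ for $r<R$ by Lemma \ref{lem_stab}. We can therefore fix $r_\infty\in(\frac R2,R)$ at which $M$ is differentiable with
\[
 M'(r_\infty)>0\qquad\mbox{and}\qquad\mu_1-\frac{\eps_\star}2<M_\infty:=M(r_\infty)<\mu_1 .
\]
Given $\beta>2$, we choose $\alpha\in(0,1)$ with $2+3\alpha<\beta$, and define the channel by
\[
 r(\xi):=r_\infty(1-\xi^{-\alpha}),\qquad\Omega:=\{x\in\R^n:\ x_1\ge2,\ |x'|\le r(x_1)\}.
\]
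Then
\begin{equation}\label{M}
 c\xi^{-\alpha}\le M_\infty-M(r(\xi))\le C\xi^{-\alpha}\qquad\mbox{for all large }\xi.
\end{equation}
With a smooth $\vartheta:\R\to[0,1]$ such that $\vartheta=1$ on $(-\infty,0]$ and $\vartheta=0$ on $[\frac12,\infty)$, we let
\[
 G(x):=c_0\Big\{\vartheta(2-x_1)\,\vartheta\big(x_1^5(|x'|-r(x_1))\big)\,e^{-\langle x\rangle}+\exp\big(-e^{\langle x\rangle^{2+3\alpha}}\big)\Big\}.
\]
Here the first summand is read as zero for $x_1\le\frac32$, and $c_0$ is such that $G\in\cP$.

Now let $L$ be large. \emph{From here on, all constants are independent of $L$.} Mollifying and translating an almost optimal function for $M(r(\frac L2))$, we obtain $f_L\in\cP\cap C_0^\infty$, supported in $\Omega\cap B^L_{R+1}$, with $E(f_L)\ge M_\infty-CL^{-\alpha}$. We set
\[
 u_0:=\Big(1-\frac1L\Big)f_L+\frac1LG .
\]
For each $L$, this function is smooth and satisfies (\ref{init}) and the two-sided bound in Theorem \ref{escape}. By uniqueness, $u(t)$ and $w(t)$ belong to $\cP$. Lemma \ref{lem_mass} and (\ref{Ew}) show that
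\begin{equation}\label{start}
 \min\{E(u(t)),E(w(t))\}\ge\ell(t)\ge E(u_0)\ge M_\infty-CL^{-\alpha}\ge\mu_1-\frac34\eps_\star\qquad\mbox{for all }t>0 .
\end{equation}
In particular, these functions have centers and are bounded in $H^1$.

\begin{lem}\label{lem_center}
There exist $t_1\ge3$ and $C>0$ such that if $t\ge t_1$ and $a$ is a center of $F\in\{u(t),w(t)\}$, then
\[
 u(t)\le C,\qquad|a-L|\le C\sqrt t,\qquad\mbox{and}\qquad F\le\eta\ \mbox{ outside }B^a_{R+\delta/2}.
\]
\end{lem}
\begin{proof}
Since $\lambda\ge0$, we have $Au\ge-\frac1t$ for all $t>0$. Applying (\ref{mv}) with radius $\min\{1,t^{\frac1{n+2}}\}$ gives $u\le C(1+t^{-\frac n{n+2}})$, which is integrable near $t=0$. We next apply (\ref{mv}) with radius $\frac\delta2$, and in the case $F=w(t)$ integrate over $(1,t)$. For $x\notin B^a_{R+\delta/2}$ this yields
\[
 F(x)\le C(n)\Big(\frac\delta2\Big)^{-n}\int_{B_{\delta/2}(x)}F+C\frac{\ln t}t\le\frac\eta2+C\frac{\ln t}t .
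\]
By (\ref{length}), $[0,t]$ can be divided into at most $1+\sqrt{\mu_1t}$ intervals on each of which $u$ varies by at most $1$ in $L^1$. Hence all centers of $u(t')$, $t'\le t$, lie within $C\sqrt t$ of $L$. Then $w(t)$ has mass at least $\frac34$ in $B^L_{R+C\sqrt t}$, which confines its centers as well.
\end{proof}

\subsection{The push exerted by the wall}
As long as the wall near the population is intact, a high payoff is possible only far down the channel, and the channel always contains a better reply. We let $q:=2+\frac2\alpha$, so that $\alpha q=2+2\alpha<5$.

\begin{lem}\label{lem_push}
There exist $a_0>0$ and $c>0$ with the following property. Let $t\ge t_1$, and let $F\in\{u(t),w(t)\}$ have a center $a\ge a_0$ with $a^{2+2\alpha}\ge\ln t$. Then
\begin{equation}\label{push1}
 y_F:=M_\infty-E(F)\ge ca^{-\alpha},
\end{equation}
and there is $\varphi\in\cP$, supported in $\Omega\cap\oB^a_{R+1}$, such that
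\begin{equation}\label{push2}
 \B(F,\varphi)\ge E(F)+cy_F^q .
\end{equation}
\end{lem}
\begin{proof}
Throughout the proof, $a$ is assumed to be large.

\emph{Step 1: Replacing $F$ by a density supported in the channel.} On
\[
 \Gamma:=\{x\in B^a_{R+1}:\ |x'|\ge r(x_1)+a^{-5}\}
\]
we have $u_0\le Ce^{-N}$ with $N:=\exp((\frac a2)^{2+3\alpha})$. By (\ref{ent}), $H(u(t')|u_0)\le Ct'$ for all $t'>0$. Hence (\ref{dv}) yields $\int_\Gamma F\le Ct/N\le e^{-a}$.

Let $f_0$ be the function provided by Lemma \ref{lem_cut}. Since $f_0\le2F$ and $\|f_0\|_{H^1}\le C$, interpolation gives $\|f_0\|_{L^2(\Gamma)}\le Ce^{-ca}$. We multiply $f_0$ by $\vartheta(a^5(|x'|-r(x_1))-1)$, normalize the mass, and apply $\cT_{1-Ca^{-5}}$ with suitably large $C$. The first two operations change the function in $L^2$, and lower its payoff, by at most $Ca^5e^{-ca}$. The third is controlled by (\ref{stretch}). We arrive at some $f\in\cP$, supported in $\Omega\cap\oB^a_{R+\delta}$, for which $y:=M_\infty-E(f)$ satisfies
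\begin{equation}\label{yy}
 y_F-y\ge2C_0\|F-f\|_2^2-Ca^{-5}.
\end{equation}
In particular, $E(f)\ge\mu_1-\eps_\star$ by (\ref{start}). As $E(f)\le M(r(a+R+1))$, (\ref{M}) shows that $y\ge ca^{-\alpha}$, and (\ref{push1}) follows.

\emph{Step 2: Construction of $\varphi$.} We claim that $\varphi$ can be chosen such that
\begin{equation}\label{gain}
 E(\varphi)-E(F-\varphi)\ge E(f)-C_0\|F-f\|_2^2+cy^q .
\end{equation}
By (\ref{M}) there is $C_1>0$ with $M(r(a-R-1))>M_\infty-\frac12C_1a^{-\alpha}$.

If $y\ge C_1a^{-\alpha}$, we take a competitor for $M(r(a-R-1))$ whose payoff is at least $M_\infty-\frac y2=E(f)+\frac y2$. Let $\varphi$ be its translate along the $x_1$-axis which has the same centroid as $f$. By (\ref{centroid}), $\varphi$ is supported in $\oB^a_{R+5\delta}$, and hence in $\Omega$. Lemma \ref{lem_conc} with $g=f-\varphi$ shows that $E(F-\varphi)\le C_0\|F-f\|_2^2$, and (\ref{gain}) follows because $y\le1$.

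Now suppose that $y<C_1a^{-\alpha}$. For small $\xi>0$ we have $E(\cT_{1-\xi}f)\le M((1-\xi)r_\infty)\le M_\infty-c_1\xi$, where $c_1:=\frac12r_\infty M'(r_\infty)$. By (\ref{stretch}),
\[
 \frac d{d\theta}E(\cT_\theta f)\Big|_{\theta=1}\ge c_1-\frac y\xi-C\xi\ge\frac{c_1}2,
\]
if $\xi$ is first fixed small and $a$ is then taken large. We move $f$ forward and widen it by setting
\[
 \sigma:=\eps a^{-1-\alpha},\qquad\theta:=1+c_2\sigma a^{-1-\alpha},\qquad\varphi:=(\cT_\theta f)(\cdot-\sigma e_1),
\]
with $\eps\in(0,1)$. Since $r'(x_1)=\alpha r_\infty x_1^{-1-\alpha}$, we can fix $c_2>0$ independently of $\eps$ such that $\theta r(x_1)\le r(x_1+\sigma)$ for $|x_1-a|\le R+1$. Thus $\varphi$ is supported in $\Omega\cap\oB^a_{R+1}$. By (\ref{stretch}),
\[
 E(\varphi)\ge E(f)+c\eps a^{-2-2\alpha}\qquad\mbox{and}\qquad E(F-\varphi)\le\|F-\varphi\|_2^2\le2\|F-f\|_2^2+C\eps^2a^{-2-2\alpha}.
\]
Fixing $\eps$ small and using $a^{-2-2\alpha}\ge(y/C_1)^q$, we again obtain (\ref{gain}).

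\emph{Step 3: Conclusion.} From (\ref{gain}) and (\ref{yy}) we infer that
\[
 2\B(F,\varphi)=E(F)+E(\varphi)-E(F-\varphi)\ge2E(F)+\frac{y_F-y}2+cy^q-Ca^{-5}.
\]
We distinguish the cases $y\ge\frac{y_F}2$ and $y<\frac{y_F}2$, and use $y_F-y\ge-Ca^{-5}$ in the former. In both, the right-hand side is at least $2E(F)+cy_F^q-Ca^{-5}$. By (\ref{push1}) and the inequality $\alpha q<5$, the last term can be absorbed.
\end{proof}

It remains to verify that this push keeps the population ahead of the region where the wall has ceased to act.

\begin{proof}[Proof of Theorem \ref{escape}]
Let $b(t):=\max\{\sqrt L,(\ln t)^{\frac1{2+2\alpha}}\}$. Let $t_2\le\infty$ be maximal such that for each $t\in[t_1,t_2)$, all centers of $u(t)$ and of $w(t)$ are at least $b(t)$. If $L$ is large, then $b\ge a_0$, and $t_2>t_1$ by Lemma \ref{lem_center}. We put
\[
 Y(t):=M_\infty-\ell(t).
\]
This function is nonincreasing, and $Y\le CL^{-\alpha}$ by (\ref{start}).

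For $t\in[t_1,t_2)$ we apply Lemma \ref{lem_push} to $F=w(t)$, and test (\ref{log}) by the resulting $\varphi$. On the support of $\varphi$ we have $\ln u(t)+V\le C+\ln L+a\le C(L+\sqrt t)$, so that
\[
 \frac{\Lambda(t)}t+C\frac{L+\sqrt t}t\ge\B(w(t),\varphi)\ge M_\infty-y_F+cy_F^q\ge\ell(t)+cY^q(t).
\]
In the last step we used that $0<y_F\le Y\le1$, and that $y\mapsto cy^q-y$ decreases on $[0,1]$ if $c\le\frac1q$, as we may assume. Since $t\ell'=2(\frac\Lambda t-\ell)$, we obtain
\[
 tY'\le-2cY^q+C\frac{L+\sqrt t}t\qquad\mbox{on }[t_1,t_2).
\]
If $L^4\le t<t_2$, then the last term is at most $Ct^{-1/4}$ throughout $[\sqrt t,t]$. Hence either $cY^q(t)\le Ct^{-1/4}$, or $t'Y'(t')\le-cY^q(t')$ for all $t'\in[\sqrt t,t]$. As $q-1=\frac{2+\alpha}\alpha$, both cases lead to
\[
 Y(t)\le C(\ln t)^{-\frac\alpha{2+\alpha}} .
\]
For $t_1\le t\le L^4$, the same bound follows from $Y\le CL^{-\alpha}$. In view of (\ref{push1}) and (\ref{start}), every center $a$ of $u(t)$ or $w(t)$ with $t\in[t_1,t_2)$ therefore satisfies
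\[
 a\ge cY^{-1/\alpha}(t)\ge c\max\Big\{L,(\ln t)^{\frac1{2+\alpha}}\Big\}\ge2b(t),
\]
provided that $L$ is fixed large enough. Since $u$ and $w$ are continuous with values in $L^1$, centers at nearby times differ by less than $2R$. For large $L$ this is incompatible with $t_2<\infty$.

Thus any choice of centers $a(t)$ of $u(t)$ satisfies $a(t)\to\infty$, and $\int_{B_R^{a(t)}}u(t)\ge1-\eta'\ge\frac34$. From (\ref{start}) and (\ref{push1}) we get $\frac{\mu_1}2<\mu\le M_\infty<\mu_1$, and in particular $\eta\le\kappa$. By Lemma \ref{lem_center}, on any fixed ball we have $u(t)\le\kappa$ for all large $t$. Lemma \ref{lem_bar} ii) shows that $v$ is bounded in $B_\rho\times(0,T)$ for each $\rho>0$, and consequently $u=e^{-\Lambda}v\to0$ locally uniformly.
\end{proof}

\end{document}
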